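\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Lap}{\mathbf{\Delta}}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-concentration and global existence for NLS]
{Non-concentration of spherical harmonics and global existence for the nonlinear Schr\"odinger equation on $S^3$ and $S^2\times S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Burq, G\'erard and Tzvetkov that the defocusing sub-quintic Schr\"odinger equation is globally well-posed in $H^1$ on $S^3$ and on $S^2\times S^1$. One weighted $L^2$ inequality handles both manifolds and all the nonlinearities. It comes from the fact that a normalized spherical harmonic has mass $O(r)$ in a ball of radius $r$, which we prove by an integration by parts. We need no parametrix, no oscillatory integral estimate and no frequency decomposition of the nonlinearity.
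\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the round sphere $S^3$ or the product $S^2_\rho\times S^1$, where $S^2_\rho$ is the sphere of radius $\rho$, and let $\Lap$ be its Laplace operator. This paper concerns the Cauchy problem
\begin{equation}\label{nls}
iu_t+\Lap u=F(u),\qquad u(0)=u_0 .
\end{equation}
Here $F(0)=0$ and $F=\partial V/\partial\bar z$, where $V\in C^\infty(\C;\R)$ depends only on $|z|$ and, for some $\alpha>1$, obeys
\begin{equation}\label{growth}
|\partial_z^{k_1}\partial_{\bar z}^{k_2}V(z)|\le C_{k_1,k_2}(1+|z|)^{1+\alpha-k_1-k_2}.
\end{equation}
The mass $\|u\|_{L^2}^2$ and the energy $E(u)=\int_M\big(|\nabla u|^2+V(u)\big)$ are constant along smooth solutions. When they control the $H^1$ norm, global existence comes down to solving \eqref{nls} for a time which depends only on $\|u_0\|_{H^1}$.

For $\alpha<5$ this was achieved on $\R^3$ by Ginibre--Velo \cite{GV} and Kato \cite{Ka}, and on $\T^3$ by Bourgain \cite{Bo}. The two curved cases above are due to Burq, G\'erard and Tzvetkov \cite{BGT}. Our purpose is to give a short proof of their result.

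\begin{theorem}[{\cite[Theorem 1]{BGT}}]\label{main}
Assume that $\alpha<5$ and that $V(z)\ge -C(1+|z|)^\beta$ with $\beta<10/3$. There is a space $X$, continuously embedded in $C(\R;H^1(M))$, in which \eqref{nls} has exactly one solution for each $u_0\in H^1(M)$. Furthermore:
\begin{enumerate}
\item for each $T>0$, the map $u_0\mapsto u\in C([-T,T];H^1(M))$ is Lipschitz on bounded subsets of $H^1(M)$;
\item if $\sigma\ge1$ and $u_0\in H^\sigma(M)$, then $u(t)\in H^\sigma(M)$ for all $t\in\R$.
\end{enumerate}
\end{theorem}

Our space $X$ is defined by a quadratic variation in time. It contains the Bourgain class used in \cite{BGT}, so uniqueness in that class is included (Remark~\ref{bourgain}).

The proof in \cite{BGT} has three parts. Multilinear eigenfunction estimates are derived from a parametrix for spectral projectors and from oscillatory integral bounds. Lattice point counting turns them into Strichartz estimates, bilinear on $S^3$ and trilinear on $S^2_\rho\times S^1$. Finally $F(u)$ is expanded, three or more times in succession, into dyadic pieces, and the resulting frequency regimes are estimated in Bourgain spaces, separately for the two manifolds.

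We know of no other proof for general $F$. The later works of Herr \cite{He}, Herr--Strunk \cite{HS} and Pausader--Tzvetkov--Wang \cite{PTW} reach the quintic polynomial nonlinearity, and build on the eigenfunction estimates of \cite{BGT}. The logarithmic loss in those estimates in dimension three was removed on $S^3$ by Deng--Zhang--Zhao \cite{DZZ}, using representation theory, and on all closed manifolds by Gan--Zhang--Zhu \cite{GZZ}, using oscillatory integrals. On tori, non-polynomial nonlinearities are treated at critical regularity by paradifferential expansions; see \cite{KK} and the references there.

We keep the counting argument of \cite{BGT} and replace the other two parts. The nonlinear analysis is reduced to the single inequality
\begin{equation}\label{informal}
\int_I\int_M|u|^q|v|^2\lesssim |I|^{\vartheta}\,\|u\|_{X^1(I)}^q\|v\|_{X^0(I)}^2,\qquad 2<q<4,
\end{equation}
where $X^s(I)$ is a space of $H^s$-valued functions. This suffices because $\Lap$ is a sum of squares of Killing fields. These commute with the linear flow and obey the ordinary chain rule, so only pointwise bounds on $F$ and its first two derivatives enter the contraction argument.

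To prove \eqref{informal} we need one fact about the space $\HH_n$ of spherical harmonics of degree $n$ on $S^d$.

\begin{theorem}\label{eig}
Let $d\in\{2,3\}$. There is $C$ such that, for all $n,p\ge0$, $G\in\HH_n$ and $H\in\HH_p$,
\[
\int_{S^d}|G|^4|H|^2\le C(1+n)^{2d-3}\log(2+n)\,\|G\|_{L^2}^4\|H\|_{L^2}^2 .
\]
\end{theorem}

This is a weak form of the trilinear estimates of \cite{BGT}. We read it as a \emph{linear} estimate for $G$ with respect to the measure $|H|^2dx$. That measure gives mass $O(r)$ to balls of radius $r$, whatever the degree of $H$, and the size of the zonal kernel does the rest. The same argument recovers the bilinear and trilinear bounds of \cite[Theorem 2]{BGT} in full (Remark~\ref{full}).

The ingredients have known ancestors. The bound on the mass of an eigenfunction in a small ball is in Sogge \cite{So2}; we prove it on spheres with a multiplier of Rellich--Morawetz type. Deducing restriction estimates from ball growth by $TT^*$ and Young's inequality is the method of Eswarathasan--Pramanik \cite{EP}, which adapts \cite{BGTr}. Spaces of bounded quadratic variation and their step function decomposition come from Koch--Tataru \cite{KT} and Hadac--Herr--Koch \cite{HHK}, and were brought to compact manifolds in \cite{HTT,He}. Differentiating the equation and using finite differences are standard on $\R^d$ \cite{Ka,CW}. Splitting a potential into two square roots goes back to Kato \cite{Ka66}, and is used for the equation on tori in \cite{Lu}. What we have not found elsewhere is the choice of the measure $|H|^2dx$, and the reduction of Theorem~\ref{main} to \eqref{informal}. Since we use isometries, we do not recover the extension to Zoll metrics indicated in \cite{BGT}.

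Section~\ref{s2} proves Theorem~\ref{eig}. Section~\ref{s3} introduces the spaces $X^s(I)$ and deduces Theorem~\ref{main} from \eqref{informal}, which is proved in Section~\ref{s4}. No result of \cite{BGT} is assumed. Volume measures are normalized to have mass one, and constants may depend on $M$, on $V$ and on the exponents.

\section{A weighted eigenfunction estimate}\label{s2}

Let $d\ge2$ and $\nu=n+\frac{d-1}2$, and write $\theta(x,x')$ for the angle between two points of $S^d$. The kernel $K_n$ of the orthogonal projector onto $\HH_n$ satisfies the classical bound \cite[Theorem 7.32.2]{Sz}
\begin{equation}\label{kernel}
|K_n(x,x')|\le C\nu^{d-1}\big(1+\nu\sin\theta(x,x')\big)^{-\frac{d-1}2}.
\end{equation}
Only two cases are needed for Theorem~\ref{main}. For $d=3$, $K_n=\nu\sin(\nu\theta)/\sin\theta$. For $d=2$, $K_n=2\nu P_n(\cos\theta)$, and the Legendre polynomial obeys $|P_n(\cos\theta)|\le\min\big(1,(n\sin\theta)^{-1/2}\big)$ \cite[Theorem 7.3.3]{Sz}.

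\subsection{The mass of a spherical harmonic near a point}

\begin{lemma}\label{ball}
There is $C$ such that, for all $n\ge0$, $H\in\HH_n$, $x\in S^d$ and $0<r\le1$,
\[
\int_{\{x'\,:\,\sin\theta(x,x')<r\}}|H(x')|^2\,dx'\le Cr\|H\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
We may take $H$ real. In polar coordinates $(\theta,\omega)$ centered at $x$, expand $H$ in a real orthonormal basis of spherical harmonics on $S^{d-1}$. By orthogonality it is enough to treat one term $h(\theta)Y(\omega)$, with $Y$ of degree $\ell$. The function $w=(\sin\theta)^{(d-1)/2}h$ solves
\begin{equation}\label{ode}
w''+\Big(\nu^2-\frac{c}{\sin^2\theta}\Big)w=0,\qquad c=\Big(\ell+\frac{d-2}2\Big)^2-\frac14 .
\end{equation}
With $A=\{\theta\in(0,\pi):\sin\theta<r\}$, we must show that $\int_Aw^2\le Cr\int_0^\pi w^2$.

If $c<0$, then $d=2$, $\ell=0$, and $w^2$ is a multiple of $\sin\theta\,P_n(\cos\theta)^2$. This function is at most $C/\nu$ and has integral $1/\nu$. The claim follows because $|A|\le\pi r$.

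Let $c\ge0$. Then $w=O(\sin\theta)$ and $w'=O(1)$, since $h$ is smooth on $[0,\pi]$, and vanishes at both ends when $d=2$. Multiplying \eqref{ode} by $w$ gives $\int_0^\pi w'^2\le\nu^2\int_0^\pi w^2$. Set
\[
e=w'^2+\Big(\nu^2-\frac c{\sin^2\theta}\Big)w^2,\qquad g=\min(\sin\theta,r)\cos\theta .
\]
The function $e$ is bounded, $e'=2c\,w^2\cos\theta/\sin^3\theta$, and $g$ is Lipschitz and vanishes at $0$ and $\pi$. Hence
\begin{equation}\label{rellich}
0=\int_0^\pi(ge)'=\int_0^\pi g'\,(w'^2+\nu^2w^2)+c\int_0^\pi(2g\cot\theta-g')\frac{w^2}{\sin^2\theta}.
\end{equation}
On $A$ we have $g'=1-2\sin^2\theta$ and $2g\cot\theta-g'=1$. Off $A$ we have $g'=-r\sin\theta$ and $g\cot\theta\ge0$. So the last term of \eqref{rellich} is nonnegative, and $g'\ge\mathbf 1_A-2r$. Therefore
\[
\nu^2\int_Aw^2\le2r\int_0^\pi(w'^2+\nu^2w^2)\le4r\nu^2\int_0^\pi w^2. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{eig}}

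Normalize $\|H\|_{L^2}=1$ and put $d\mu=|H|^2dx$. By Lemma~\ref{ball} and the layer cake formula, every continuous decreasing $\phi\ge0$ on $[0,1]$ satisfies
\[
\int\phi\big(\sin\theta(x,x')\big)\,d\mu(x')\le C\int_0^1\phi(r)\,dr .
\]
For $s\ge1$, \eqref{kernel} thus gives
\begin{equation}\label{Bs}
B_s:=\sup_x\|K_n(x,\cdot)\|_{L^s(\mu)}\le C\nu^{d-1}\Big(\int_0^1(1+\nu r)^{-\frac{s(d-1)}2}dr\Big)^{1/s}.
\end{equation}
Let $T$ be the projector onto $\HH_n$, regarded as a map from $L^2(dx)$ to $L^{2s}(\mu)$. Then $TT^*f=\int K_n(\cdot,x')f(x')\,d\mu(x')$, and $K_n$ is symmetric. Young's inequality for integral kernels \cite[Theorem 0.3.1]{So1} says that such an operator maps $L^{(2s)'}(\mu)$ to $L^{2s}(\mu)$ with norm at most $B_s$. Hence
\begin{equation}\label{TT}
\|G\|_{L^{2s}(\mu)}^2\le B_s\|G\|_{L^2}^2,\qquad G\in\HH_n .
\end{equation}
Take $s=2$. By \eqref{Bs}, $B_2^2\le C\nu^{2d-3}\log(2+n)$, which is the theorem. \qed

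\begin{remark}\label{full}
This remark is not used below. With $s=1$, \eqref{Bs} and \eqref{TT} bound $\|GH\|_{L^2}/\|G\|_{L^2}$ by a constant times $\nu^{1/4}$ if $d=2$, $(\nu\log(2+n))^{1/2}$ if $d=3$, and $\nu^{(d-2)/2}$ if $d\ge4$. These are the bilinear estimates of \cite[Theorem 2]{BGT}. For $d=2$, Lemma~\ref{ball} and \eqref{kernel} also show that $K_n(x,\cdot)$ has norm $O(\nu^{1/2})$ in weak $L^2(\mu)$. The weak type form of Young's inequality \cite[Theorem 6.36]{Fo} then gives $\|G\|_{L^4(\mu)}\le C\nu^{1/4}\|G\|_{L^2}$. By H\"older's inequality this yields the trilinear estimate of the same theorem.
\end{remark}

\section{Reduction of Theorem \ref{main} to a weighted inequality}\label{s3}

We treat both manifolds at once by writing
\[
M=S^d_x\times(\R/2\pi\Z)^{3-d}_y,\qquad \Lap=\kappa\Lap_{S^d}+\partial_y^2 ,
\]
with $(d,\kappa)=(3,1)$ or $(2,\rho^{-2})$. For $d=3$ the variable $y$ is absent.

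\subsection{Function spaces and Killing fields}

Let $I$ be a compact interval and $s\in\{0,1\}$. For $u\in C(I;H^s)$ put $\tilde u(t)=e^{-it\Lap}u(t)$ and
\[
\|u\|_{X^s(I)}=\sup_{t\in I}\|u(t)\|_{H^s}+\sup_{t_0<\dots<t_K}\Big(\sum_{k=1}^K\|\tilde u(t_k)-\tilde u(t_{k-1})\|_{H^s}^2\Big)^{1/2},
\]
where the $t_k$ lie in $I$. The continuous functions of finite norm form a Banach space $X^s(I)$, and $\|e^{it\Lap}f\|_{X^s(I)}=\|f\|_{H^s}$. The norm is invariant under time translation, increasing in $I$, and subadditive over adjacent intervals. We let $X$ be the space of functions belonging to $X^1([-T,T])$ for every $T$, with the topology given by these norms.

\begin{lemma}[\cite{KT,HHK}]\label{steps}
If $\|u\|_{X^s(I)}\le1$, then $u=\sum_{j\ge0}u_j$ uniformly in $H^s$, where $u_j$ has the following form. The interval $I$ is divided into at most $3\cdot4^j$ subintervals, and on each of them $u_j=e^{it\Lap}f$ for some $f$ with $\|f\|_{H^s}\le3\cdot2^{-j}$.
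\end{lemma}

\begin{proof}
Fix $j$. Let $t_0=\min I$, and let $t_{k+1}$ be the first time after $t_k$ at which $\|\tilde u(t)-\tilde u(t_k)\|_{H^s}=2^{-j}$. This produces at most $4^j$ times after $t_0$. The step function $w_j$ equal to $\tilde u(t_k)$ from $t_k$ until the next such time stays within $2^{-j}$ of $\tilde u$. Take $u_j=e^{it\Lap}(w_j-w_{j-1})$, with $w_{-1}=0$.
\end{proof}

Let $Z_1,\dots,Z_L$ be the vector fields $\sqrt\kappa\,(x_a\partial_b-x_b\partial_a)$, $1\le a<b\le d+1$, together with $\partial_y$ if $d=2$. They generate groups of isometries $e^{hZ_l}$, they commute with $\Lap$, and $\Lap=\sum_{l=1}^LZ_l^2$. With $Z_0=\mathrm{Id}$ we get
\begin{equation}\label{X1}
\|u\|_{X^1(I)}\simeq\sum_{l=0}^L\|Z_lu\|_{X^0(I)} .
\end{equation}
Also, for $0<s<1$ and $f\in H^1$,
\begin{equation}\label{besov}
\|f\|_{H^{1+s}}^2\simeq\|f\|_{H^1}^2+\sum_{l=1}^L\int_0^\infty\|e^{hZ_l}f-f\|_{H^1}^2\,\frac{dh}{h^{1+2s}} .
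\end{equation}
Indeed, by the spectral theorem the integral equals $c_s\||Z_l|^sf\|_{H^1}^2$. On the eigenspace where $-\Lap=\lambda>0$ we have $\sum_{l\ge1}|Z_l|^2=\lambda$, hence $\lambda^{s-1}|Z_l|^2\le|Z_l|^{2s}\le\lambda^s$. Summing in $l$ gives \eqref{besov}.

\subsection{The reduction}

The precise form of \eqref{informal} is the following.

\begin{theorem}\label{weighted}
Let $2<q<4$. There are $\vartheta\in(0,1)$ and $C$ such that, if $|I|\le1$, $u\in X^1(I)$ and $v\in X^0(I)$,
\[
\int_I\int_M|u|^q|v|^2\le C|I|^\vartheta\|u\|_{X^1(I)}^q\|v\|_{X^0(I)}^2 .
\]
\end{theorem}

We assume it for the rest of this section. Fix $q\in(2,4)$ with $q\ge\alpha-1$. By \eqref{growth}, the real differentials of $F$ satisfy
\begin{equation}\label{dF}
|dF(z)|\le C(1+|z|)^q,\qquad|d^2F(z)|\le C(1+|z|)^{q-1}.
\end{equation}
If $0\in I$ and $u\in C(I;H^1)$, then $F(u)\in C(I;L^{6/5})\subset C(I;H^{-1})$, and \eqref{nls} is equivalent to
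\begin{equation}\label{duhamel}
u=e^{it\Lap}u_0-iDF(u),\qquad Df(t):=\int_0^te^{i(t-t')\Lap}f(t')\,dt' .
\end{equation}
The operator $D$ is also defined on $L^1(I\times M)\subset L^1(I;H^{-2})$, and it commutes with the $Z_l$ in the sense of distributions.

\begin{proposition}\label{contraction}
If $0\in I$, $|I|\le1$ and $u,v\in X^1(I)$, then
\[
\|D(F(u)-F(v))\|_{X^1(I)}\le C|I|^\vartheta\big(1+\|u\|_{X^1(I)}+\|v\|_{X^1(I)}\big)^{q+1}\|u-v\|_{X^1(I)} .
\]
\end{proposition}

\begin{proof}
Let $\eta=\|u-v\|_{X^1}$, which we may assume positive, and
\[
W=\big(1+|u|+|v|+\eta^{-1}|u-v|\big)^q .
\]
By Theorem~\ref{weighted}, for all $w\in X^0(I)$,
\begin{equation}\label{W}
\int_I\int_MW|w|^2\le A\|w\|_{X^0}^2,\qquad A=C|I|^\vartheta\big(1+\|u\|_{X^1}+\|v\|_{X^1}\big)^q .
\end{equation}
In particular $W$, $W|Z_lu|$ and $W|Z_lv|$ are integrable on $I\times M$. So for $l\ge1$ the chain rule $Z_lF(u)=dF(u)Z_lu$ holds, and likewise for $v$: apply it to a cutoff $\chi(z/R)F(z)$ and let $R\to\infty$ by dominated convergence. From \eqref{dF} we obtain, for $0\le l\le L$, the pointwise bound
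\[
|f_l|\le CWb_l,\qquad f_l:=Z_l\big(F(u)-F(v)\big),\quad b_l:=|Z_l(u-v)|+\eta|Z_lv| .
\]
For an interval $J\subset I$ put $m(J)=\int_J\int_MWb_l^2$. For smooth $g$, the Cauchy--Schwarz inequality and \eqref{W} with $w=e^{it\Lap}g$ give
\[
\Big|\int_J\langle f_l(t),e^{it\Lap}g\rangle\,dt\Big|^2\le C\,m(J)\,A\|g\|_{L^2}^2 .
\]
Hence
\[
\Big\|\int_Je^{-it\Lap}f_l(t)\,dt\Big\|_{L^2}^2\le CA\,m(J).
\]
Now $m$ is a measure without atoms, and $m(I)\le CA\eta^2(1+\|v\|_{X^1})^2$ by \eqref{W} and \eqref{X1}. Thus $Df_l$ is continuous with values in $L^2$, and summing over a partition gives $\|Df_l\|_{X^0}\le CA\eta(1+\|v\|_{X^1})$. We conclude by \eqref{X1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Local theory.} Let $R>0$, and choose $I=[-T,T]$, with $T=T(R)$ so small that the Lipschitz constant in Proposition~\ref{contraction} is at most $1/2$ on the ball of radius $2R$ in $X^1(I)$. Recall that $F(0)=0$. If $\|u_0\|_{H^1}\le R$, the right-hand side of \eqref{duhamel} is therefore a contraction of that ball. We obtain a solution, and any two of these solutions satisfy
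\begin{equation}\label{lip}
\|u-v\|_{X^1(I)}\le2\|u_0-v_0\|_{H^1}.
\end{equation}
If two solutions of class $X^1$, of any size, agree at some time, then Proposition~\ref{contraction} on a short interval shows that they agree near that time. By connectedness this proves uniqueness.

\emph{Regularity.} The function $e^{hZ_l}u$ is the solution with datum $e^{hZ_l}u_0$, which has the same $H^1$ norm as $u_0$. So \eqref{lip} gives
\[
\|e^{hZ_l}u(t)-u(t)\|_{H^1}\le2\|e^{hZ_l}u_0-u_0\|_{H^1},\qquad t\in I .
\]
By \eqref{besov}, $\sup_{t\in I}\|u(t)\|_{H^\sigma}\le C\|u_0\|_{H^\sigma}$ for $1<\sigma<2$.

Let $u_0\in H^\sigma$ with $\sigma\ge2$. By the previous case $u$ is bounded in $H^{7/4}\subset L^\infty$ on $I$. We use the classical facts that, for $\sigma>3/2$, $F$ is locally Lipschitz on $H^\sigma$ and $\|F(f)\|_{H^\sigma}\le C(\|f\|_{L^\infty})\|f\|_{H^\sigma}$ \cite[\S3.1]{Ta}. With Gronwall's lemma they give a solution, continuous in $H^\sigma$, which persists as long as it stays bounded. For this solution $\tilde u$ is $C^1$ with values in $H^1$, so the solution is of class $X^1$ and equals $u$. Hence $u\in C(I;H^\sigma)$.

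\emph{Global theory.} Smooth data thus give smooth solutions on $I$, and these conserve mass and energy. Both functionals are continuous on $H^1\subset L^6$, so by \eqref{lip} they are conserved for all $H^1$ data. We may assume $\beta\ge2$. The Gagliardo--Nirenberg inequality gives
\[
\int_MV(f)\ge-C-C\|f\|_{L^2}^{\beta-\gamma}\|f\|_{H^1}^\gamma,\qquad\gamma=\tfrac32(\beta-2)<2 .
\]
So $\|u(t)\|_{H^1}$ is bounded, as long as $u$ exists, by a function of $\|u_0\|_{H^1}$. The local construction can then be repeated with a fixed time step, which gives $u\in X$. Any bounded time interval is covered by finitely many steps, whose number is uniform for data in a bounded set of $H^1$. Assertions (1) and (2) follow from their local versions.
\end{proof}

\begin{remark}\label{bourgain}
For $1/2<b<1$, a function $u$ in the Bourgain space $X^{1,b}$ has $\tilde u\in H^b(\R;H^1)$. Morrey's inequality on an interval $J=[t,t']$ reads
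\[
\|\tilde u(t')-\tilde u(t)\|_{H^1}^2\le C|J|^{2b-1}\iint_{J\times J}\frac{\|\tilde u(a)-\tilde u(a')\|_{H^1}^2}{|a-a'|^{1+2b}}\,da\,da' .
\]
Summing over a partition shows that $u\in X^1(I)$ for every compact $I$. The solutions of \cite{BGT} are therefore the ones constructed here.
\end{remark}

\section{Weighted Strichartz estimates and applications}\label{s4}

It remains to prove Theorem~\ref{weighted}. Every $f\in L^2(M)$ is an orthogonal sum of terms $f_{n,m}(x)e^{imy}$, with $f_{n,m}\in\HH_n$ and $m\in\Z^{3-d}$ (so $m=0$ if $d=3$). The corresponding eigenvalue of $-\Lap$ is
\[
\lambda_{n,m}=\tfrac\kappa4\big((2n+d-1)^2-(d-1)^2\big)+m^2 .
\]
For $N=1,2,4,\dots$, let $\Delta_N$ be the projector onto the terms with $N^2\le1+\lambda_{n,m}<4N^2$.

\subsection{Weighted Strichartz estimates on $S^3$ and $S^2_\rho\times S^1$}

The counting in the next proof is that of \cite[Sections 4.1 and 5.1]{BGT} and \cite[Lemma 3.2]{BGTs}, in the tradition of \cite{Bo}.

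\begin{proposition}\label{free}
Let $2\le q\le4$, $\eps>0$ and $|I|\le1$. For all $f,g\in L^2(M)$ with $f=\Delta_Nf$,
\[
\int_I\int_M|e^{it\Lap}f|^q|e^{it\Lap}g|^2\le C_\eps N^{\frac{5q}4-1+\eps}\|f\|_{L^2}^q\|g\|_{L^2}^2 .
\]
\end{proposition}

\begin{proof}
By H\"older's inequality for the measure $|e^{it\Lap}g|^2$, it suffices to treat $q=2k$ with $k=1,2$. We may take $I=[0,1]$ and assume that $g$ is a finite sum. Expand
\[
(e^{it\Lap}f)^k\,e^{it\Lap}g=\sum_{\mathbf j}a_{\mathbf j}(x)\,e^{i\xi_{\mathbf j}y-i\tau_{\mathbf j}t},
\]
where $\mathbf j=(n_i,m_i)_{0\le i\le k}$, with $n_i+|m_i|\le CN$ for $i\ge1$, and
\[
a_{\mathbf j}=g_{n_0,m_0}\prod_{i=1}^kf_{n_i,m_i},\qquad\xi_{\mathbf j}=\sum_{i=0}^km_i,\qquad\tau_{\mathbf j}=\sum_{i=0}^k\lambda_{n_i,m_i}.
\]
Write $\mathbf j\sim\mathbf j'$ if $\xi_{\mathbf j}=\xi_{\mathbf j'}$ and $|\tau_{\mathbf j}-\tau_{\mathbf j'}|\le1$. The function $8t^{-2}\sin^2(t/2)$ majorizes $\mathbf 1_{[0,1]}$, and its Fourier transform is bounded and supported in $[-1,1]$. Using it as a weight in $t$ and expanding the square, we bound the left-hand side by
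\begin{equation}\label{schur}
C\sum_{\mathbf j\sim\mathbf j'}\|a_{\mathbf j}\|_{L^2}\|a_{\mathbf j'}\|_{L^2}\le C\,\mathcal N\sum_{\mathbf j}\|a_{\mathbf j}\|_{L^2}^2,\qquad\mathcal N=\max_{\mathbf j'}\#\{\mathbf j:\mathbf j\sim\mathbf j'\}.
\end{equation}

For $g_{n_0,m_0}\ne0$, let $\mu$ be the probability measure proportional to $|g_{n_0,m_0}|^2dx$. Since $2k\le4$, H\"older's inequality gives
\[
\|a_{\mathbf j}\|_{L^2}\le\|g_{n_0,m_0}\|_{L^2}\prod_{i=1}^k\|f_{n_i,m_i}\|_{L^4(\mu)} .
\]
Hence, by Theorem~\ref{eig},
\begin{equation}\label{coeff}
\sum_{\mathbf j}\|a_{\mathbf j}\|_{L^2}^2\le C_\eps N^{k(d-\frac32)+\eps}\|f\|_{L^2}^{2k}\|g\|_{L^2}^2 .
\end{equation}

To estimate $\mathcal N$, fix $\mathbf j'$ and choose $m_1,\dots,m_k$, and also $n_2$ if $k=2$. There are $O(N^{k(3-d)+k-1})$ choices. Then $m_0$ is determined, and there are $O(1)$ possible values of the integer
\[
R=a^2+b^2,\qquad a=2n_0+d-1,\quad b=2n_1+d-1\le B:=CN .
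\]
If $R\le2B^4$, there are $O_\eps(N^\eps)$ pairs $(a,b)$, because an integer $R\ge1$ has $O_\eps(R^\eps)$ representations as a sum of two squares \cite[\S18.7]{HW}. If $R>2B^4$, there is at most one pair. Indeed $a>B^2$ in that case, so two solutions with $a>a'$ would give $B^2<a^2-a'^2=b'^2-b^2\le B^2$. Thus
\[
\mathcal N\le C_\eps N^{k(4-d)-1+\eps}.
\]
Insert this and \eqref{coeff} in \eqref{schur}. The dimension $d$ cancels, and the exponent of $N$ is $\frac{5k}2-1+2\eps$, as required.
\end{proof}

\subsection{Using the weighted Strichartz estimates: proof of Theorem \ref{weighted}}

Write $Q(u,v)=\int_I\int_M|u|^q|v|^2$. Since $q<4$, we have $\frac{5q}4-1<q$. With $\delta=(4-q)/8$, Proposition~\ref{free} gives
\begin{equation}\label{gain}
Q(\Delta_Ne^{it\Lap}f,e^{it\Lap}g)\le CN^{-\delta}\|f\|_{H^1}^q\|g\|_{L^2}^2 .
\end{equation}
Normalize $\|u\|_{X^1(I)}=\|v\|_{X^0(I)}=1$, and write $u=\sum u_i$ and $v=\sum v_j$ as in Lemma~\ref{steps}. Applying \eqref{gain} to each pair of pieces of $u_i$ and $v_j$, we get
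\[
Q(\Delta_Nu_i,v_j)\le C\,4^i4^j\,N^{-\delta}\,2^{-qi}4^{-j}=CN^{-\delta}2^{-(q-2)i}.
\]
On the other hand, $H^2\subset L^\infty$ gives $\|\Delta_Nf\|_{L^\infty}\le CN\|f\|_{H^1}$, so
\[
Q(\Delta_Nu_i,v_j)\le C|I|\,N^q\,2^{-qi}4^{-j}.
\]
Choose $\vartheta\in(0,1)$ so small that $\delta':=(1-\vartheta)\delta-\vartheta q>0$. The geometric mean of the two bounds, with weights $1-\vartheta$ and $\vartheta$, yields
\[
Q(\Delta_Nu_i,v_j)\le C|I|^\vartheta N^{-\delta'}2^{-(q-2)i}4^{-\vartheta j}.
\]
As $q>2$, this decays geometrically in all three indices. Finally, $Q^{1/2}$ is a weighted $L^2$ norm of its second argument, and $Q^{1/q}$ is a weighted $L^q$ norm of its first. Minkowski's inequality, applied twice, gives
\[
Q(u,v)^{1/2}\le\sum_j\Big(\sum_{N,i}Q(\Delta_Nu_i,v_j)^{1/q}\Big)^{q/2}\le C|I|^{\vartheta/2}.
\]
This proves Theorem~\ref{weighted}, and with it Theorem~\ref{main}. \qed

\end{document}
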